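\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}
{\par\medskip\noindent{\sc Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf A short proof of the generalised linear\\ Ramsey graph construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Rowley's template construction combines two linear Ramsey graphs into a larger one. Its cliques in the colours of the first graph can be detected by a bounded search, and its clique numbers in the colours of the second are inherited unchanged.

This paper proves these properties by moving the vertices of a clique. In a colour of the first graph, we reduce each gap between consecutive vertices modulo the period. In a colour of the second, we divide each vertex by the period and round up. Each argument takes one paragraph and treats cliques of all orders together.

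One clause of the original statement needs a qualification. The search it prescribes decides whether a forbidden clique exists, as the applications require, but it can underestimate the clique number by an arbitrary amount. We give an example, and a best possible search length which determines the clique number in every case.

\end{abstract}

\section{Introduction}

This paper concerns a construction which supplies lower bounds for multicolour Ramsey numbers, and its purpose is to simplify the proof that the construction works.

A {\it Ramsey graph} $U(k_1,\dots,k_q;m)$, or {\it $(k_1,\dots,k_q;m)$-graph}, is a complete graph on $m$ vertices whose edges are coloured from $1,\dots,q$ so that no colour $s$ contains a $K_{k_s}$. Its existence shows that the {\it Ramsey number} $R(k_1,\dots,k_q)$ exceeds $m$.

Recursive constructions of this kind go back to Schur \cite{Schur}, and were developed by Giraud \cite{Giraud1} and by Abbott and Hanson \cite{AbbH}. In \cite{Rowley1}, Rowley showed how to combine two arbitrary linear graphs, called {\it prototypes}, into a {\it compound graph}. In \cite{Rowley2} he obtained larger compound graphs by giving the first prototype a triangle-free {\it template}, whose colour is replaced by the colours of the second. The main result there is the Generalised Construction Theorem \cite[Theorem 3.2]{Rowley2}. It is applied further in \cite{Rowley3}.

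The proof in \cite{Rowley2} first converts cliques into sets of edge-lengths, by a result of Giraud \cite{Giraud0}. For the first prototype, it shortens these sets by repeated subtractions. For the second, it compares two lengths in separate cases, according to the relative order of their quotients and remainders. This deals with triangles, and the passage to larger cliques is left to the reader.

Ageron et al.\ \cite[Theorem 2.3]{Ageron} gave a proof in four cases for Schur partitions, where only triangles are forbidden. Bengone et al.\ \cite{Bengone} extended that version to shifted templates, using an explicit formula for the carry in an addition. Neither paper treats larger cliques.

The proof below shares its arithmetic with these papers. The reduction of gaps performs Rowley's subtractions in a single step, and the fact that template lengths must produce a carry appears in \cite{Ageron} and \cite{Bengone}, and implicitly in \cite{Rowley2}. The simplification is to apply this arithmetic to vertices, so that each half of the theorem is proved by one explicit map from cliques to cliques.

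Section 2 fixes the notation, and section 3 contains the construction and the whole proof. Section 4 shows that the search length is best possible, and that one clause of the theorem in \cite{Rowley2}, read literally, is false for the graph constructed there. The version proved in section 3 includes everything that the argument of \cite{Rowley2} establishes. Section 5 makes some closing remarks.

\section{Definitions and Notation}

Throughout the paper:

A complete graph of order $m$ has the vertices $0,1,\dots,m-1$. The prototypes have order at least 2.

The {\it length} of the edge joining $x$ and $y$ is $|y-x|$.

A coloured complete graph $G$ is {\it linear} if edges of equal length have equal colour. We write $c(l,G)$ for the colour of length $l$. A clique of a linear graph may be translated so that its least vertex is 0, without any change of colour.

The {\it clique number} $\omega_s(G)$ is the greatest order of a clique of $G$ in colour $s$.

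$G[d]$ is the subgraph formed by the edges of $G$ of length at most $d$.

Given a {\it period} $p\ge1$, every integer $l$ has a unique expansion
\begin{equation}\label{eq:exp}
l=(\mu(l)-1)\,p+h(l),\qquad 1\le h(l)\le p .
\end{equation}
We call $\mu(l)=\lceil l/p\rceil$ the {\it row} of $l$, and $h(l)$ its {\it column}. In particular $\mu(0)=0$.

\section{The Construction and its Proof}

We begin with the template and the compound graph. Both are those of \cite{Rowley2}, although the colouring is given here by a single formula.

\begin{definition}
Let $U(k_1,\dots,k_{q-1},3;m)$ be a linear Ramsey graph, and let $L_s$ be its set of lengths of colour $s$. The set $\Theta=L_q$ is called a {\rm tf-template} if $m-1\in\Theta$.
\end{definition}

A template is {\it sum-free}: if $a$, $b$ and $a+b$ all belonged to $\Theta$, the vertices $0,a,a+b$ would form a triangle of colour $q$.

\begin{definition}
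Let $U$ have a tf-template $\Theta$, and let $V(k_{q+1},\dots,k_{q+r};n)$ be a linear Ramsey graph in the colours $q+1,\dots,q+r$. Put $p=m-1$ and $\phi=\min\Theta-1$. The {\rm compound graph} $W$ has the vertices $0,1,\dots,(n-1)p+\phi$ and the colouring
\begin{equation}\label{eq:W}
c(l,W)=
\begin{cases}
c(h(l),U) & \text{if } h(l)\notin\Theta,\\
c(\mu(l),V) & \text{if } h(l)\in\Theta.
\end{cases}
\end{equation}
\end{definition}

The lengths in row $n$ have columns at most $\phi$, which lie outside $\Theta$. So the second line of (\ref{eq:W}) is used only when $1\le\mu(l)\le n-1$, and $W$ is well defined.

\begin{theorem}\label{thm:main}
(Generalised Construction Theorem)\\
The graph $W$ is linear, has order $(m-1)(n-1)+1+\phi$ with $0\le\phi<m-1$, and has no edge of colour $q$. Moreover:
\begin{enumerate}
\item[(a)] for each colour $s<q$ and each $k\ge1$, if $W$ contains a $K_k$ in colour $s$, then so does $W[(k-1)(m-2)]$;
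\item[(b)] for each colour $s$ of $V$, we have $\omega_s(W)=\omega_s(V)$.
\end{enumerate}
\end{theorem}

Informally, the lengths are written in a table of width $p$. A colour of $U$ depends only on the column, so we may discard the rows. A colour of $V$ is read from the row, and we shall see that we may discard the columns.

\begin{proof}
The first sentence is immediate from the definition.

(a) Let $x_1<\dots<x_k$ be a clique in colour $s$. Replace each gap by its column, setting
\[
y_1=0,\qquad y_{i+1}=y_i+h(x_{i+1}-x_i).
\]
For $i<j$, the difference $y_j-y_i$ is positive, at most $x_j-x_i$, and congruent to it modulo $p$. Hence the $y_i$ are vertices of $W$ and form a clique in colour $s$. Each new gap lies in $L_s$, which does not contain $p$, so $y_k\le(k-1)(p-1)=(k-1)(m-2)$.

(b) Since $p\in\Theta$, the vertices $0,p,\dots,(n-1)p$ span a copy of $V$. Conversely, let $X$ be a clique of $W$ in colour $s$, with least vertex 0. We claim that
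\begin{equation}\label{eq:add}
\mu(y)-\mu(x)=\mu(y-x)\qquad\text{for all } x<y \text{ in } X.
\end{equation}
This is trivial for $x=0$. Otherwise $x$, $y-x$ and $y$ are all lengths of edges of $X$, so their columns lie in $\Theta$. Adding the expansions of $x$ and $y-x$ gives
\[
y=\bigl(\mu(x)+\mu(y-x)-2\bigr)p+\bigl(h(x)+h(y-x)\bigr).
\]
If the last bracket were at most $p$, it would equal $h(y)$, contradicting that $\Theta$ is sum-free. It therefore lies between $p+1$ and $2p$, which puts $y$ in row $\mu(x)+\mu(y-x)$, as claimed. By (\ref{eq:W}), the right-hand side of (\ref{eq:add}) is a positive length of colour $s$ in $V$. Thus $\mu$ maps $X$ one-to-one onto a clique of $V$ in colour $s$.
\end{proof}

In \cite{Rowley2}, the search is expressed through a single subgraph $W[Q(m-2)]$. That form follows at once.

\begin{corollary}\label{cor:test}
Let $s<q$ and $Q\ge1$, and put $W'=W[Q(m-2)]$. Then
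\begin{equation}\label{eq:min}
\min\{\omega_s(W),\,Q+1\}\le\omega_s(W').
\end{equation}
In particular, $\omega_s(W)=\omega_s(W')$ if either $\omega_s(W')\le Q$ or $|L_s|\le Q$.
\end{corollary}

\begin{proof}
For (\ref{eq:min}), apply part (a) with $k$ equal to the left-hand side. The minimum is $\omega_s(W)$ when $\omega_s(W')\le Q$. The same is true when $|L_s|\le Q$: the non-zero vertices of a clique in colour $s$ starting at 0 have columns in $L_s$, and these are distinct because no multiple of $p$ has colour $s$, so $\omega_s(W)\le|L_s|+1$. Finally, $\omega_s(W')\le\omega_s(W)$ because $W'$ is a subgraph of $W$.
\end{proof}

To obtain a Ramsey bound, take $Q=\max_{s<q}(k_s-1)$. If $W'$ has no $K_{k_s}$ in any colour $s<q$, then $W$ is a linear
\[
\bigl(k_1,\dots,k_{q-1},k_{q+1},\dots,k_{q+r};\ (m-1)(n-1)+1+\phi\bigr)\text{-graph}.
\]
The colours $s<q$ repeat in a pattern determined by $U$ alone. One test of the first $Q(m-2)$ lengths of that pattern therefore serves for every second prototype $V$.

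\section{The Length of the Search}

In the statement of \cite[Theorem 3.2]{Rowley2}, $Q$ is the largest clique number of $U$; in its proof, $Q=\max_{s<q}(k_s-1)$. The statement asserts that
\begin{equation}\label{eq:lit}
\omega_s(W)\le\omega_s\bigl(W[Q(m-2)]\bigr)\qquad\text{for all } s<q.
\end{equation}
Corollary \ref{cor:test} gives this whenever the search finds no $K_{Q+1}$, which is the situation in which the theorem yields its lower bounds. Without some such condition, (\ref{eq:lit}) fails for both choices of $Q$, as the following example shows.

Fix $k\ge4$, and take $m=2k$, so that $p=2k-1$. Colour $U$ by
\[
L_s=\{s\}\ \ (1\le s\le k-1),\qquad L_k=\{k,\dots,2k-2\},\qquad \Theta=L_{k+1}=\{2k-1\}.
\]
Every class is sum-free, so $U$ is a $(3,\dots,3;2k)$-graph and $Q=2$. Let $V$ be any linear Ramsey graph of order $n\ge k$.

A length has colour $k$ in $W$ exactly when it is congruent modulo $p$ to $-t$ for some $t$ with $1\le t\le k-1$. So the vertices $0,\,p-1,\,\dots,\,(k-1)(p-1)$ form a $K_k$ in that colour.

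Now let $x_0<\dots<x_j$ be any clique in colour $k$, and write $x_i-x_{i-1}\equiv-t_i$ with $1\le t_i\le k-1$. The partial sums $T_i=t_1+\dots+t_i$ never exceed $k-1$. Indeed, if $T_{i-1}\le k-1$, then $T_i<p$, and since $x_i-x_0\equiv-T_i$ has colour $k$, we get $T_i\le k-1$. The $i$th gap is at least $p-t_i$, and so
\begin{equation}\label{eq:span}
x_j-x_0\ge jp-(k-1).
\end{equation}

With $j=3$, the right-hand side exceeds $2p>2(m-2)$. Hence $W[2(m-2)]$ has no $K_4$ in colour $k$, although $W$ has a $K_k$, and (\ref{eq:lit}) fails by an arbitrarily large margin. For instance, when $k=4$ the clique $\{0,6,12,18\}$ is missed by a search of the first 12 lengths.

With $j=k-1$, the right-hand side of (\ref{eq:span}) equals $(k-1)(m-2)$. As $|L_k|=k-1$, neither the length $(k-1)(m-2)$ in Theorem \ref{thm:main} nor the length $|L_s|(m-2)$ given by Corollary \ref{cor:test} can be reduced in general.

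Lastly, the theorem in \cite{Rowley2} is worded as an existence statement, and one might read it as allowing a different graph $W$. On that reading it is true, but for a trivial reason. If $q=1$ then (\ref{eq:lit}) is vacuous. Otherwise, keep the same vertices, give each length $jp$ the colour $c(j,V)$, and give all other lengths colour 1. Each residue class modulo $p$ spans a copy of $V$ or of part of $V$, and the class of 0 spans all of it, so the clique numbers of $V$ are preserved. The clique number in colour 1 is $p$, and is attained by $0,\dots,p-1$, using lengths at most $m-2$. Thus (\ref{eq:lit}) holds. This colouring ignores the pattern of $U$, so the substance of the theorem lies in the graph (\ref{eq:W}).

\section{Some Conclusions}

The Generalised Construction Theorem rests on two maps, one for each coordinate in (\ref{eq:exp}). The proof needs no conversion to sets of lengths, no repeated reduction, no comparison of the orders of rows and columns, and no separate step from triangles to larger cliques.

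It also shows what the template is for. The condition $m-1\in\Theta$ places a copy of $V$ in $W$ and shortens the search. The absence of triangles is used once, to make the row number additive on a clique. That condition cannot be dropped, since a triangle in $\Theta$ would give a triangle of colour $c(1,V)$ in $W$ even when $V$ is a single edge.

\end{document}
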